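\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The flammability threshold has a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fire starts at one vertex of a finite graph $G$ and advances along the edges, while a firefighter protects $k$ vertices per round. The surviving rate $\rho_k(G)$ is the average, over all starting vertices, of the largest fraction of the graph that can be saved.

Pra\l{}at proved that $\rho_k$ is bounded away from zero when the average degree is at most $\tau_k-\eps$, where $\tau_k=k+2-\frac1{k+2}$. He also proved that, for $k\ge2$, a random $(k+1,k+3)$-regular bipartite graph, whose average degree is $\tau_k$, has surviving rate $\Theta(\log n/n)$. We give a short, self-contained proof of both statements. It follows the fire on one side of the bipartition at a time, and it needs neither Stirling's formula nor a numerical verification.
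\end{abstract}

\maketitle

\section{Introduction}

Hartnell's \emph{firefighter problem}~\cite{Hartnell} is played on a finite simple graph $G=(V,E)$. Initially a single vertex $v$ is burning. In each round $t=1,2,\dots$, the firefighter protects at most $k$ vertices that are not burning, after which every unprotected vertex with a burning neighbour catches fire. Burning and protection are both permanent, and a vertex that never burns is \emph{saved}. See~\cite{FM} for a survey.

Write $\sn_k(G,v)$ for the largest number of vertices that can be saved when the fire starts at $v$. The \emph{surviving rate}, studied by Cai and Wang~\cite{CW}, is
$$
\rho_k(G)=\frac1{|V|^2}\sum_{v\in V}\sn_k(G,v).
$$
A family of graphs is \emph{$k$-flammable} if the infimum of $\rho_k$ over the family is zero. For instance, cliques are $k$-flammable for every $k$, whereas trees and outerplanar graphs on $n$ vertices satisfy $\rho_1\ge1-O(\log n/n)$~\cite{CCVZ}.

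\bigskip

How sparse can a flammable family be? For one firefighter, Finbow, Wang, and Wang~\cite{FWW} obtained a positive surviving rate below average degree $8/3$, and Pra\l{}at~\cite{P1} located the threshold at $30/11$. In~\cite{P2} he showed that for $k\ge2$ the threshold is
$$
\tau_k=k+2-\frac1{k+2}=\frac{(k+1)(k+3)}{k+2}.
$$
His result consists of the two theorems below. We state the first with the constant $\frac12$ that our proof gives; the constant in~\cite{P2} is $\frac25$.

\begin{theorem}\label{thm:lower}
For $k\in\N$ and $\eps>0$, every graph $G$ with at least two vertices and average degree at most $\tau_k-\eps$ satisfies $\rho_k(G)\ge\frac{\eps}{2\tau_k}$.
\end{theorem}

Fix disjoint sets $X$ and $Y$ of sizes $(k+3)n$ and $(k+1)n$. Let $\G(n,k+1,k+3)$ be the set of simple bipartite graphs with sides $X$ and $Y$ in which all degrees in $X$ equal $k+1$ and all degrees in $Y$ equal $k+3$. Each such graph has average degree $\tau_k$, so the next theorem shows that $\tau_k$ cannot be increased. As usual, \emph{a.a.s.}\ means with probability tending to $1$ as $n\to\infty$. Implicit constants may depend on $k$.

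\begin{theorem}\label{thm:upper}
Fix $k\ge2$ and choose $G$ uniformly at random from $\G(n,k+1,k+3)$. Then a.a.s.\ $\rho_k(G)=\Theta(\log n/n)$.
\end{theorem}

Most of the work in~\cite{P2} goes into Theorem~\ref{thm:upper}. There, the expansion of subsets of each side is obtained from Stirling's formula and numerically checked inequalities. A lemma with four cases extends it to arbitrary vertex sets. The fire is then followed through three stages: on a tree of depth of order $\log\log n$, until half of the graph burns, and afterwards.

We keep Pra\l{}at's plan, in which the fire first grows on a tree and is then carried by expansion. Three observations shorten it.
\begin{enumerate}
\item The vertices that catch fire in a given round all lie on one side. Hence sets meeting both sides never have to be considered.
\item If sets are measured by their degree sums, a short binomial estimate gives expansion for both sides and all sizes at once. One recurrence then covers all rounds after the tree stage.
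\item A tree of constant depth suffices, and a geometric series bounds the effect of every strategy on it.
\end{enumerate}

The tools have earlier sources. Proving expansion by a union bound goes back to Pinsker~\cite{Pinsker}, and to Bollob\'as~\cite{B88} for random regular graphs; the binomial inequalities we use are folklore. The series in (iii) appears in the work of Dyer, Mart\'inez-Pedroza, and Thorne~\cite{DMT} and of Coupechoux, Demange, Ellison, and Jouve~\cite{CDEJ} on infinite graphs. Subtracting all protected vertices from an isoperimetric bound is done in~\cite{P2} and in~\cite{ABK}. Expansion could also be derived from the much deeper spectral gap theorem of Brito, Dumitriu, and Harris~\cite{BDH}. We use none of these results as a black box.

\section{Graphs below the threshold are not $k$-flammable}

The proof of Theorem~\ref{thm:lower} is the discharging argument of~\cite{FWW,P2}, rewritten as a count of the edges between two sets.

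\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $n=|V|$ and $\tau=\tau_k$. Let $A$ be the set of vertices $v$ of degree $k+1$ with $\sn_k(G,v)<n-3$, let $B$ be the set of vertices of degree at least $k+2$, and let $C=V\setminus(A\cup B)$.

A fire starting at the first vertex of an induced path with degrees $(k+1,\,\le k+1)$ or $(k+1,\,k+2,\,k+1)$ can be confined to that path: in round $i$, protect the at most $k$ neighbours of the $i$th vertex that lie off the path. No such path can therefore start in $A$. The first type shows that all neighbours of a vertex of $A$ lie in $B$. The second then shows that a vertex of degree $k+2$ has at most one neighbour in $A$.

Thus each $v\in A$ has exactly $k+1=(k+2)(\tau-\deg v)$ neighbours in $B$. Each $u\in B$ has at most $(k+2)(\deg u-\tau)$ neighbours in $A$, because this number is $1$ when $\deg u=k+2$ and is at least $\deg u$ when $\deg u\ge k+3$. Counting the edges between $A$ and $B$ gives $\sum_{v\in A\cup B}(\tau-\deg v)\le0$. Consequently
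$$
\sum_{v\in C}(\tau-\deg v)\ \ge\ \sum_{v\in V}(\tau-\deg v)\ \ge\ \eps n .
$$

Every $v\in C$ satisfies $\sn_k(G,v)\ge\frac n2\cdot\frac{\tau-\deg v}{\tau}$. Indeed, if $\deg v\le k$, then $\sn_k(G,v)=n-1\ge n/2$. If $\deg v=k+1$, then $\sn_k(G,v)\ge\max\{1,n-3\}\ge n/4$, while $\frac{\tau-\deg v}\tau=\frac1{k+3}\le\frac14$. Summing over $C$ yields $\rho_k(G)\ge\eps/(2\tau)$.
\end{proof}

\section{Random graphs at the threshold are $k$-flammable}

From now on $k\ge2$, and $m=(k+1)(k+3)n$ is the number of edges. For a set $K$ contained in one side, let $N(K)$ be the set of its neighbours and let $\vol K=\sum_{v\in K}\deg v$ be its \emph{volume}. Each side has volume $m$.

We use Bollob\'as's \emph{pairing model}~\cite{B80}. Give each vertex as many \emph{points} as its degree, and match the $m$ points of $X$ to the $m$ points of $Y$ uniformly at random. The pairs form the edges of a bipartite multigraph. Every member of $\G(n,k+1,k+3)$ arises from the same number of pairings, so conditioning on simplicity gives the uniform distribution. The next two facts are standard (for the first, see~\cite{Janson}), and both are proved in the Appendix.

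\begin{lemma}\label{lem:simple}
For large $n$, the probability that the multigraph is simple is at least a positive constant depending only on $k$.
\end{lemma}

Hence whatever holds a.a.s.\ in the pairing model also holds a.a.s.\ in $\G(n,k+1,k+3)$. Call a vertex \emph{$R$-good} if the ball of radius $R$ around it induces a tree.

\begin{lemma}\label{lem:local}
For every fixed $R$, a.a.s.\ all but at most $\log n$ vertices are $R$-good.
\end{lemma}

A fire that starts at a good vertex becomes large. Put $\delta=\frac{k-1}{k^3+3k^2+k-1}$, which is positive since $k\ge2$.

\begin{lemma}\label{lem:tree}
Let $G\in\G(n,k+1,k+3)$, let $R\ge1$, and let the fire start at an $R$-good vertex $v$. Under any strategy, at least $\delta2^R$ vertices at distance $R$ from $v$ are burning after round $R$.
\end{lemma}

\begin{proof}
The ball around $v$ consists of levels $0,\dots,R$ of the infinite $(k+1,k+3)$-regular tree, with a root of degree $\deg v$. Let $\ell_i$ be the size of level $i$ of that tree. Then $\ell_{i+1}\ge2\ell_i$ for $i\ge0$, and $\ell_{i+2}=k(k+2)\ell_i$ for $i\ge1$. The pair $(\ell_1,\ell_2)$ is either $(k+1,(k+1)(k+2))$ or $(k+3,k(k+3))$. In both cases $\frac k{\ell_1}+\frac k{\ell_2}\le\frac{k(k+3)}{(k+1)(k+2)}$, so
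$$
\sum_{t\ge1}\frac k{\ell_t}\ \le\ \frac{k(k+3)}{(k+1)(k+2)}\cdot\frac{k(k+2)}{k(k+2)-1}\ =\ 1-\delta .
$$

Suppose that a vertex $u_R$ of level $R$ is not burning after round $R$, and let $v=u_0,\dots,u_R$ be the path to it. Take the least $i$ such that $u_i$ is not burning after round $i$. Then $u_i$ was protected in some round $t\le i$, and it lies on the paths to only $\ell_R/\ell_i\le\ell_R/\ell_t$ vertices of level $R$. Since at most $k$ vertices are protected in each round, at most $\sum_t k\ell_R/\ell_t\le(1-\delta)\ell_R$ vertices of level $R$ are not burning. Finally, $\ell_R\ge2^R$.
\end{proof}

The following lemma is the only expansion property we need.

\begin{lemma}\label{lem:exp}
There is an absolute constant $c\in(0,1)$ such that a.a.s.\ every set $K$ contained in one side satisfies
$$
\vol N(K)\ \ge\ \vol K+c\min\{\vol K,\ m-\vol K\}.
$$
\end{lemma}

\begin{proof}
We work in the pairing model. The inequality $\vol N(K)\ge\vol K$ always holds, so only sets with $0<\vol K<m$ matter.

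\emph{Each side has at most $\binom ms^{1/3}$ subsets of volume $s$.} Indeed, if its vertices have degree $d\ge3$, there are no such subsets unless $d$ divides $s$, and then there are $\binom{m/d}{s/d}$. Choosing $s/d$ elements from each of $d$ disjoint blocks of size $m/d$ shows that $\binom{m/d}{s/d}^d\le\binom ms$.

Let $K$ and $L$ lie on opposite sides and have volumes $s$ and $s+j$, where $j\ge0$. The partners of the points of $K$ form a uniformly random $s$-set, so $N(K)\subseteq L$ with probability $\binom{s+j}j/\binom ms$. Hence the probability that some $K$ on a given side has $\vol K=s$ and $\vol N(K)=s+j$ is at most
$$
\binom ms^{1/3}\binom m{s+j}^{1/3}\,\frac{\binom{s+j}j}{\binom ms}
=\binom ms^{-1/3}\binom{m-s}j^{1/3}\binom{s+j}j^{2/3}
\le\binom ms^{-1/3}\binom mj ,
$$
where we used $\binom m{s+j}\binom{s+j}j=\binom ms\binom{m-s}j$.

Fix $c\in(0,\frac1{12})$ with $(e/c)^c\le2^{1/12-c}$; this holds for small $c$, since $(e/c)^c\to1$ as $c\to0$. Put $r=\min\{s,m-s\}$. The standard bounds $\binom mr\ge(m/r)^r$ and $\sum_{j\le x}\binom mj\le(em/x)^x$ (valid for real $0<x\le m$), together with $m/r\ge2$, give
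$$
\binom ms^{-1/3}\sum_{j\le cr}\binom mj
\le\left[\Big(\frac ec\Big)^{c}\Big(\frac rm\Big)^{1/3-c}\right]^r
\le\Big(\frac rm\Big)^{r/4}.
$$
There are two sides and at most two values of $s$ for each $r$. So the conclusion fails with probability at most $4\sum_{1\le r\le m/2}(r/m)^{r/4}$. This tends to $0$ by dominated convergence, as the $r$th term tends to $0$ and is at most $2^{-r/4}$.
\end{proof}

The rest of the argument is deterministic.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $D=k(k+3)$, which bounds the volume protected in one round, and let $a=2D/c$. Fix an integer $R\ge2/c$ with $\delta2^R\ge a(R+1)$. We may assume that $G$ has the properties in Lemmas~\ref{lem:local} and~\ref{lem:exp}.

Let the fire start at an $R$-good vertex $v$, and fix any strategy. We let the rounds continue even if the fire has stopped. Let $F_t$ be the set of vertices that are burning after round $t$ and lie on the side of $v$ if $t$ is even, or on the other side if $t$ is odd. Put
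$$
w_t=\vol F_t,\qquad \mu_t=\min\{w_t,\ m-w_t\}.
$$
Every vertex of $N(F_t)$ either belongs to $F_{t+1}$ or is protected during the first $t+1$ rounds. By Lemma~\ref{lem:exp},
\begin{equation}\label{eq:rec}
w_{t+1}\ \ge\ w_t+c\mu_t-D(t+1).
\end{equation}

Let $T$ be the first $t\ge R$ with $m-w_t<a(t+1)$. Lemma~\ref{lem:tree} gives $w_R\ge a(R+1)$. If $R\le t<T$ and $w_t\ge a(t+1)$, then $\mu_t\ge a(t+1)$, so~\eqref{eq:rec} yields
\begin{equation}\label{eq:gain}
w_{t+1}-w_t\ \ge\ \frac c2\,\mu_t\ \ge\ D(t+1)\ \ge\ a,
\end{equation}
and hence $w_{t+1}\ge a(t+2)$. By induction, \eqref{eq:gain} holds whenever $R\le t<T$.

In each of these steps $w_t$ increases. Moreover, either $w_t$ is multiplied by at least $1+\frac c2$, or $m-w_t$ is multiplied by at most $1-\frac c2$. So, for $R\le t<T$, the ratio $w_t/(m-w_t)$ lies in $[1/m,m]$ and grows by a factor of at least $1+\frac c2$ from one value of $t$ to the next. Therefore $(1+\frac c2)^{T-R-1}\le m^2$, that is, $T=O(\log n)$.

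On the side of $F_T$, the saved vertices have volume at most $m-w_T<a(T+1)$. On the other side, by~\eqref{eq:rec}, they have volume at most $m-w_{T+1}<(a+D)(T+1)$. Thus $\sn_k(G,v)=O(\log n)$, uniformly over $R$-good $v$. The remaining vertices, at most $\log n$ in number, contribute at most $(\log n)/|V|$ to the surviving rate. Since $|V|=(2k+4)n$, we get $\rho_k(G)=O(\log n/n)$.

For the lower bound, let $t=\lfloor\frac12\log_{k+3}n\rfloor$. At most $2\sqrt n$ vertices lie within distance $t$ of any starting vertex, and no other vertex can burn in the first $t$ rounds. The firefighter protects one of those other vertices in each of these rounds. Hence $\sn_k(G,v)\ge t$ for every $v$, and $\rho_k(G)=\Omega(\log n/n)$.
\end{proof}

\section{Open Problems}

The proof makes no attempt to match the constants in the two bounds of Theorem~\ref{thm:upper}.

\begin{problem}
For fixed $k\ge2$ and a uniformly random $G\in\G(n,k+1,k+3)$, does $n\rho_k(G)/\log n$ converge in probability to a constant? If so, what is it?
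\end{problem}

Planar graphs are not $3$-flammable, by a theorem of Gordinowicz~\cite{G}. Large planar graphs of bounded degree have small separators and so cannot expand as in Lemma~\ref{lem:exp}. Our argument therefore says nothing about the following question (see~\cite{EHMS,P2}), to which we know no answer.

\begin{problem}
Is $\rho_2$ bounded away from zero on planar graphs with at least two vertices?
\end{problem}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:simple}]
We use a switching, in the manner of McKay~\cite{McKay}. Put $\Delta=k+3$ and list $X$ as $x_1,x_2,\dots$. Let $\Omega_i$ be the set of pairings in which none of $x_1,\dots,x_i$ is incident with a multiple edge.

In a pairing from $\Omega_{i-1}\setminus\Omega_i$, two points of $x_i$ are matched into the same vertex $y$; let $p$ be one of them. At least $m-\Delta^2$ points $q$ of $X$ belong to vertices not adjacent to $y$. For any such $q$, exchange the partners of $p$ and $q$. The result lies in $\Omega_{i-1}$: apart from $x_i$, the only affected vertex of $X$ is the one containing $q$, and $y$ is a new neighbour for it.

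Each pairing is produced in at most $\Delta^3$ ways. Indeed, $p$ is a point of $x_i$, and $q$ is now matched into $y$, which is still a neighbour of $x_i$. Hence $(m-\Delta^2)\,|\Omega_{i-1}\setminus\Omega_i|\le\Delta^3|\Omega_{i-1}|$. Since $|X|\le m$, for large $n$ the multigraph is simple with probability at least
$$
\Big(1-\frac{\Delta^3}{m-\Delta^2}\Big)^m=e^{-\Delta^3}+o(1).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Fix a vertex $v$. In breadth-first order, reveal the partners of all points of the vertices within distance $R$ of $v$. This exposes $O(1)$ pairs. Each new partner is uniform among $m-O(1)$ points, only $O(1)$ of which belong to vertices already reached. If no partner belongs to such a vertex, then $v$ is $R$-good. So $v$ fails to be $R$-good with probability $O(1/n)$. The expected number of such vertices is $O(1)$, and Markov's inequality completes the proof.
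\end{proof}

\end{document}
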